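\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{proof}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\bang}[1]{{!{#1}}}
\newcommand{\nbang}[2]{{!^{#1}{#2}}}
\newcommand{\loli}{\mathbin{\multimap}}
\newcommand{\sub}{\mathrel{<\!:}}
\newcommand{\entail}{\mathrel{\vartriangleright}}
\newcommand{\skel}[1]{{{}^{\dagger}#1}}
\newcommand{\lab}[1]{[\![#1]\!]}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\red}[1]{\longrightarrow_{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ift}[3]{\mathit{if}\;#1\;\mathit{then}\;#2\;\mathit{else}\;#3}
\newcommand{\lett}[3]{\mathit{let}\;\pair{#1}=#2\;\mathit{in}\;#3}
\newcommand{\newt}{\mathit{new}}
\newcommand{\meas}{\mathit{meas}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\qbit}{\mathit{qbit}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}{\mathsf{a}}
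\newcommand{\re}{\mathsf{r}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of safety and type inference for the quantum
  lambda calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Safety and type inference for the quantum lambda calculus}
\institute{}
\maketitle

\begin{abstract}
  This paper gives a short, self-contained proof of the main results
  of Selinger and Valiron on the quantum lambda calculus with
  classical control: subject reduction, progress, and type inference.
  We translate typing derivations, once, into labelings of the syntax
  tree subject to local conditions. Safety then follows by grafting
  labeled trees, and the completeness of type inference follows
  because a subset of a satisfiable set of clauses is satisfiable.
\end{abstract}

\section{Introduction}

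Our aim is to simplify the metatheory of the quantum lambda calculus
of Selinger and Valiron~\cite{sv04,sv06}. This is a call-by-value
language in which a classical higher-order program manipulates quantum
data. Since qubits cannot be copied, its type system is affine: the
values that may be copied have types $\bang{A}$, and a subtyping
relation lets one forget the ``$!$''. Three theorems are established
in~\cite{sv04}. Reduction preserves types, well-typed programs do not
get stuck, and typability is decidable.

The original argument works by transforming typing derivations. For
safety, it needs strengthening, weakening, monotonicity under
subtyping, and substitution, each an induction over rules that split
their contexts. Subject reduction and progress are two more
inductions. For type inference, it needs an operation that decorates
one type along another, a lemma lifting this operation to derivations,
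two additional typing rules, and a lemma removing repeated
exponentials from derivations. Later safety proofs for the closely
related language Proto-Quipper, by Ross~\cite{ross15} and by Mahmoud
and Felty~\cite{mf18}, also reason about typing derivations.

In this paper, derivations are analyzed or built in one place only.
Proposition~\ref{prop-label} shows that a term is typable exactly when
its syntax tree can be labeled with types so as to satisfy a six-row
table. The table has no contexts, so there is nothing to weaken or
strengthen. Its typing conditions are inequalities, so subsumption
changes a single label and substitution is the grafting of one tree
onto another. Finally, the conditions on the placement of ``$!$'' can
be written down without knowing the underlying simple types. This
makes the decoration operation, the additional rules, and the removal
of repeated exponentials all unnecessary. The theorems obtained are
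about the original type system, unchanged.

The ingredients have precedents. Inequalities attached to subterms,
and the description of subtyping by the parity of paths, appear in the
work of Kozen, Palsberg and Schwartzbach~\cite{kps94,kps95}.
Palsberg~\cite{palsberg95} proved subject reduction directly for the
solutions of a constraint system, in the setting of closure analysis.
Conditions on variable occurrences take the place of context splitting
in usage analysis~\cite{wpj99} and in mechanizations of linear
calculi~\cite{crary10,skp23}. Inferring a simple type first and the
exponentials afterwards is the plan of~\cite{sv04}, which follows
Danos, Joinet and Schellinx~\cite{djs95} and mentions that constraint
solving can be used; constraint-based algorithms for other linear
systems are given in~\cite{bh10,matsuda20}. We also keep, and reprove,
two small observations on values from~\cite{sv04}. Our contribution is
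one table for this calculus from which all three theorems can be read
off. The only outside results we use are first-order unification and,
for a remark on running time, Horn satisfiability.

\section{The untyped quantum lambda calculus}

\subsection{Terms and programs}

We recall the definitions of~\cite{sv04}. Let $U$ range over built-in
unitary gates, each with a fixed arity. Constants, terms and values
are given by
\[
\begin{array}{rcl}
 c &::=& 0\mid 1\mid {*}\mid \newt\mid \meas\mid U,\\
 M,N,P &::=& x\mid c\mid \lambda x.N\mid NP\mid \ift{P}{N_1}{N_2}\\
   && {}\mid \pair{N_1,N_2}\mid \lett{x_1,x_2}{P}{N},\\
 V,W &::=& x\mid c\mid \lambda x.N\mid \pair{V,W}.
\end{array}
\]
Longer tuples are pairs nested to the right. Terms are taken up to
$\alpha$-equivalence, and bound variables are always named apart from
one another and from all other variables under discussion.

A \define{program state} $[Q,L,M]$ consists of a unit vector
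$Q\in(\mathbb{C}^2)^{\otimes n}$, a term $M$, and an injective
\define{linking function} $L$ from a set of variables containing
$\FV(M)$ to $\{0,\ldots,n-1\}$. Injectivity is implicit
in~\cite[Convention~1]{sv04}; see Remark~\ref{rem-inj} below.

\subsection{Operational semantics}

The basic reductions, with their probabilities, are listed in
Table~\ref{tab-red}. In that table, $b\in\{0,1\}$. For $\newt$, the
state $Q$ has $n$ qubits and $z$ is a fresh variable. For $\meas$, we
fix a decomposition $Q=\alpha_0Q_0+\alpha_1Q_1$, where $Q_b$ is a unit
vector in which qubit $L(x)$ is $\ket{b}$; thus
$|\alpha_0|^2+|\alpha_1|^2=1$. For a gate $U$ of arity $k$, the
indices $L(x_1),\ldots,L(x_k)$ must be distinct, and $Q'$ results from
applying $U$ to those qubits.

\begin{table}[t]
\[
\begin{array}{rll}
 {[Q,L,(\lambda x.N)V]} &\red{1}& [Q,L,N[V/x]]\\[.5ex]
 {[Q,L,\lett{x_1,x_2}{\pair{V_1,V_2}}{N}]} &\red{1}&
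    [Q,L,N[V_1/x_1,V_2/x_2]]\\[.5ex]
 {[Q,L,\ift{1}{N_1}{N_2}]} &\red{1}& [Q,L,N_1]\\[.5ex]
 {[Q,L,\ift{0}{N_1}{N_2}]} &\red{1}& [Q,L,N_2]\\[.5ex]
 {[Q,L,\newt\;b]} &\red{1}&
    [Q\otimes\ket{b},L\cup\{z\mapsto n\},z]\\[.5ex]
 {[Q,L,\meas\;x]} &\red{|\alpha_b|^2}& [Q_b,L,b]\\[.5ex]
 {[Q,L,U\pair{x_1,\ldots,x_k}]} &\red{1}& [Q',L,\pair{x_1,\ldots,x_k}]
\end{array}
\]
\caption{Basic reductions}\label{tab-red}
\end{table}

The congruence rules of~\cite{sv04} say that a basic reduction may be
performed, with the same probability, inside any \define{evaluation
  context}
\[
\begin{array}{rcl}
 E&::=&[\,]\mid ME\mid EV\mid\pair{E,M}\mid\pair{V,E}\\
   &&{}\mid\ift{E}{N_1}{N_2}\mid\lett{x_1,x_2}{E}{N}.
\end{array}
\]
The hole of $E$ is never in the scope of a binder. By descending into
non-values in the order that this grammar prescribes, one writes every
non-value uniquely as $E[R]$, where $R$ has one of the forms
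\begin{equation}\label{eq-R}
 VW,\qquad \ift{V}{N_1}{N_2},\qquad \lett{x_1,x_2}{V}{N}.
\end{equation}
The relation $\rightsquigarrow$ consists of all reductions, including
those of probability $0$, and of all steps that only replace $Q$ by
another unit vector of the same space. An \define{error state} is a
state whose term is not a value and whose reductions have total
probability less than $1$.

\section{The typed quantum lambda calculus}

Let $\alpha$ range over type constants, which include $\bit$ and
$\qbit$, and let $X$ range over type variables. The types are
\[
 A,B::=\alpha\mid X\mid\top\mid\bang{A}\mid A\loli B\mid A\otimes B.
\]
We call $\alpha$, $X$ and $\top$ \define{atoms}. A type is
\define{duplicable} if it begins with ``$!$'', and \define{linear}
otherwise. For $i=1,2$ we define a partial operation on types by
\[
 \pi_i\,\nbang{n}{(A_1\otimes A_2)}=\nbang{n}{A_i}\qquad(n\geq 0).
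\]

\subsection{Subtyping}

Subtyping is generated by $A\sub A$ for atoms $A$, and the rules
\[
\begin{array}{c}
 \infer[(D)]{\bang{A}\sub B}{A\sub B}\qquad
 \infer[(!)]{\bang{A}\sub\bang{B}}{\bang{A}\sub B}\\[2ex]
 \infer[(\otimes)]{A_1\otimes A_2\sub B_1\otimes B_2}
    {A_1\sub B_1 & A_2\sub B_2}\qquad
 \infer[(\loli).]{A\loli B\sub A'\loli B'}{A'\sub A & B\sub B'}
\end{array}
\]
We show that this is a pointwise order. The \define{skeleton}
$\skel{A}$ is $A$ with every ``$!$'' erased. A node of the tree
$\skel{A}$ has an \define{address}, which is a word over
$\{\ar,\re,1,2\}$: the letters $\ar$ and $\re$ select the argument and
the result of $\loli$, and $1$ and $2$ select the components of
$\otimes$. For \emph{every} word $w$, define the \define{flag} $A(w)$
to be $0$ if $w$ is the address of a node that carries at least one
``$!$'' in $A$, and $1$ otherwise. So $A$ is linear if and only if its
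flag at the empty word $\eps$ is $1$. Let $\leq_w$ denote $\leq$ if
$w$ contains an even number of letters $\ar$, and $\geq$ otherwise.

\begin{lemma}\label{lem-sub}
  $A\sub B$ if and only if $\skel{A}=\skel{B}$ and $A(w)\leq_w B(w)$
  for all words $w$. It suffices to check the addresses of the common
  skeleton.
\end{lemma}

\begin{proof}
  At a word that is not an address, both flags are $1$. The stated
  condition holds for the axioms. It holds for the conclusion of
  $(\otimes)$ or $(\loli)$ if and only if it holds for both premises.
  It is preserved by $(D)$ and $(!)$, which affect only the flags at
  $\eps$ and have flag $0$ on the left of their conclusions. Hence it
  is necessary.

  Conversely, let it hold for $A=\nbang{n}{A'}$ and $B=\nbang{m}{B'}$,
  with $A'$ and $B'$ linear. By induction on the skeleton, $A'\sub B'$
  follows from an axiom, $(\otimes)$ or $(\loli)$. Now apply $(D)$ $n$
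  times and $(!)$ $m$ times. This is allowed because
  $A(\eps)\leq B(\eps)$ means that $n>0$ or $m=0$.\qed
\end{proof}

We use the following immediate consequences freely. Subtyping is
reflexive and transitive. A subtype of a duplicable type is
duplicable. We have $\nbang{n}{(A\loli B)}\sub\nbang{m}{(A'\loli B')}$
if and only if $A'\sub A$, $B\sub B'$, and $n>0$ or $m=0$. Lastly,
$\pi_i$ is monotone, because
\begin{equation}\label{eq-pi}
 (\pi_iA)(\eps)=A(\eps)\wedge A(i),\qquad
 (\pi_iA)(w)=A(iw)\quad\mbox{for $w\neq\eps$.}
\end{equation}

\subsection{Typing rules}

Each constant $c$ has a fixed type $A_c$. With $\qbit^k$ denoting the
$k$-fold tensor product, nested to the right, and $U$ of arity $k$,
these are
\[
\begin{array}{c}
 A_0=A_1=\bang{\bit},\qquad A_*=\bang{\top},\qquad
 A_{\newt}=\bang{(\bit\loli\qbit)},\\[.5ex]
 A_{\meas}=\bang{(\qbit\loli\bang{\bit})},\qquad
 A_U=\bang{(\qbit^k\loli\qbit^k)}.
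\end{array}
\]
Table~\ref{tab-typ} gives the typing rules of~\cite{sv04}. A context
$\Delta$ assigns types to a finite set $|\Delta|$ of variables, a
comma joins contexts with disjoint domains, and $\bang{\Delta}$ stands
for a context of duplicable types. The separate rule
$\Delta\entail *:\nbang{n}{\top}$ of~\cite{sv04} appears here as the
case $c=*$ of $(\mathit{ax}_2)$, since the supertypes of $\bang{\top}$
are exactly the types $\nbang{n}{\top}$. We write $[Q,L,M]:B$ if
$\{x{:}\qbit\mid x\in\FV(M)\}\entail M:B$.

\begin{table}[t]
\[
\begin{array}{c}
 \infer[(\mathit{ax}_1)]{\Delta,x{:}A\entail x:B}{A\sub B}\qquad
 \infer[(\mathit{ax}_2)]{\Delta\entail c:B}{A_c\sub B}\\[2ex]
 \infer[(\lambda_1)]{\Delta\entail\lambda x.N:A\loli B}
    {\Delta,x{:}A\entail N:B}\qquad
 \infer[(\lambda_2)]
    {\Gamma,\bang{\Delta}\entail\lambda x.N:\nbang{n+1}{(A\loli B)}}
    {\Gamma,\bang{\Delta},x{:}A\entail N:B &
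     \FV(N)\cap|\Gamma|=\emptyset}\\[2ex]
 \infer[(\mathit{app})]{\Gamma_1,\Gamma_2,\bang{\Delta}\entail NP:B}
    {\Gamma_1,\bang{\Delta}\entail N:A\loli B &
     \Gamma_2,\bang{\Delta}\entail P:A}\\[2ex]
 \infer[(\mathit{if})]
    {\Gamma_1,\Gamma_2,\bang{\Delta}\entail\ift{P}{N_1}{N_2}:B}
    {\Gamma_1,\bang{\Delta}\entail P:\bit &
     \Gamma_2,\bang{\Delta}\entail N_1:B &
     \Gamma_2,\bang{\Delta}\entail N_2:B}\\[2ex]
 \infer[(\otimes.I)]{\Gamma_1,\Gamma_2,\bang{\Delta}\entail
     \pair{N_1,N_2}:\nbang{n}{(A_1\otimes A_2)}}
    {\Gamma_1,\bang{\Delta}\entail N_1:\nbang{n}{A_1} &
     \Gamma_2,\bang{\Delta}\entail N_2:\nbang{n}{A_2}}\\[2ex]
 \infer[(\otimes.E)]
    {\Gamma_1,\Gamma_2,\bang{\Delta}\entail\lett{x_1,x_2}{P}{N}:B}
    {\Gamma_1,\bang{\Delta}\entail P:\nbang{n}{(A_1\otimes A_2)} &
     \Gamma_2,\bang{\Delta},x_1{:}\nbang{n}{A_1},x_2{:}\nbang{n}{A_2}
       \entail N:B}
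\end{array}
\]
\caption{Typing rules}\label{tab-typ}
\end{table}

\subsection{Labelings}

\begin{definition}\rm
  A \define{labeling} of $M$ gives a type $A_x$ to each variable $x$
  of $M$, free or bound, and a type $\lab{T}$, its \define{label}, to
  each occurrence $T$ of a subterm. A bound variable keeps its type
  when it is renamed. Put
  \[
   \ell(T)=\{x\in\FV(T)\mid A_x\mbox{ is linear}\},
  \]
  and write $T\apart T'$ for $\ell(T)\cap\ell(T')=\emptyset$. The
  labeling is \define{correct} if every occurrence $T$ satisfies its
  row of Table~\ref{tab-lab}.
\end{definition}

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\quad}l@{\quad}l}
 T & \mbox{Inequalities} & \mbox{Linearity condition}\\\hline
 x,\ \mbox{resp.}\ c & A_x\sub\lab{T},\ \mbox{resp.}\ A_c\sub\lab{T} & \\
 \lambda x.N & \bang{(A_x\loli\lab{N})}\sub\lab{T} &
    \ell(T)=\emptyset\mbox{ if $\lab{T}$ is duplicable}\\
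 NP & \lab{N}\sub\lab{P}\loli\lab{T} & N\apart P\\
 \ift{P}{N_1}{N_2} & \lab{P}\sub\bit,\ \ \lab{N_i}\sub\lab{T} &
    P\apart N_i\\
 \pair{N_1,N_2} & \lab{N_i}\sub\pi_i\lab{T} & N_1\apart N_2\\
 \lett{x_1,x_2}{P}{N} & \pi_i\lab{P}\sub A_{x_i},\ \ \lab{N}\sub\lab{T} &
    P\apart N
\end{array}
\]
\caption{Correct labelings. Here $i=1,2$, and each use of $\pi_i$ must
  be defined.}\label{tab-lab}
\end{table}

A correct labeling of $M$ stays correct if the root label $\lab{M}$ is
replaced by a supertype. Indeed, that label occurs only in the row of
the root. There it appears monotonically, on right-hand sides, and if
the new label is duplicable then so was the old one. We call this
operation \define{raising}.

\begin{proposition}\label{prop-label}
  $\Delta\entail M:B$ is derivable if and only if
  $\FV(M)\subseteq|\Delta|$ and $M$ has a correct labeling with
  \begin{equation}\label{eq-bound}
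   \Delta(x)\sub A_x\ \mbox{ for all $x\in\FV(M)$},\qquad\lab{M}\sub B.
  \end{equation}
  In that case the labeling can be chosen with equalities
  in~(\ref{eq-bound}).
\end{proposition}

\begin{proof}
  A derivation has one judgment for each subterm occurrence, and the
  context of that judgment declares the free variables of the subterm.
  Label the occurrence with the type in its judgment, and give each
  variable its declared type. At a leaf, the required inequality is
  the premise of the axiom. At an abstraction it has the form
  $\bang{C}\sub\nbang{n}{C}$, and elsewhere the inequalities are
  equalities. An abstraction with a duplicable label comes from
  $(\lambda_2)$, so its free variables are duplicable. A variable free
  on both sides of a context split lies in the shared part, so it too
  is duplicable.

  For the converse we use induction on $M$, for all $\Delta$ and $B$.
  By raising, assume $\lab{M}=B$. For a variable or a constant, use
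  transitivity and an axiom.

  If $M=\lambda x.N$, then $B=\nbang{n}{(C\loli D)}$ with $C\sub A_x$
  and $\lab{N}\sub D$. The induction hypothesis gives
  $\Delta,x{:}C\entail N:D$. If $n=0$, apply $(\lambda_1)$. If $n>0$,
  then for each $y\in\FV(M)$ the type $A_y$ is duplicable, hence so is
  $\Delta(y)$, and $(\lambda_2)$ applies.

  In the other four cases, split $\Delta$ as follows. Share its
  duplicable entries, let $\Gamma_1$ consist of the linear entries
  whose variables are free in the first immediate subterm, and let
  $\Gamma_2$ be the rest. For $y\in|\Gamma_1|$ the type $A_y$ is
  linear, so by the linearity condition $y$ is free in no other
  immediate subterm. Each premise therefore declares the variables it
  needs. By Table~\ref{tab-lab}, the induction hypothesis supplies the
  premises at the following types: $\lab{P}\loli B$ and $\lab{P}$ for
  $(\mathit{app})$; $\bit$, $B$ and $B$ for $(\mathit{if})$; $\pi_1B$
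  and $\pi_2B$ for $(\otimes.I)$; and $\lab{P}$ and $B$ for
  $(\otimes.E)$, where $x_i$ is declared with type $\pi_i\lab{P}$.\qed
\end{proof}

From here on we work with labelings only.

\begin{lemma}[Grafting]\label{lem-graft}
  Let a term $N$ and a value $V$ be correctly labeled, using the same
  types of variables. If $\lab{V}\sub A_x$ and $N\apart V$, then
  $N[V/x]$ has a correct labeling with these types of variables and
  with root label $\lab{N}$.
\end{lemma}

\begin{proof}
  First note that a value $W$ with a duplicable label has
  $\ell(W)=\emptyset$. For variables, constants and abstractions this
  is read off the table. For a pair it follows by induction, since
  $\pi_i\lab{W}$, and hence the label of each component, is
  duplicable. In particular, $\ell(V)=\emptyset$ if $A_x$ is
  duplicable.

  Replace each occurrence $T$ of $x$ by a copy of $V$ whose root label
  is raised to $\lab{T}$, as $\lab{V}\sub A_x\sub\lab{T}$ allows. Keep
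  all other labels. The copies are correctly labeled, and all
  inequalities outside them are unchanged. For each occurrence $T$ in
  $N$, the first paragraph gives
  \[
   \ell(T[V/x])=
   \begin{cases}
     (\ell(T)\setminus\{x\})\cup\ell(V) & \mbox{if $x\in\ell(T)$,}\\
     \ell(T) & \mbox{otherwise.}
   \end{cases}
  \]
  So empty sets stay empty. The set $\ell(V)$ meets no $\ell(T)$,
  because $N\apart V$ and no bound variable of $N$ is free in $V$.
  Since at most one of two disjoint sets contains $x$, disjoint sets
  stay disjoint.\qed
\end{proof}

\subsection{Subject reduction and progress}

\begin{theorem}[Subject Reduction]\label{thm-sr}
  If $[Q,L,M]:B$ and $[Q,L,M]\rightsquigarrow^*[Q',L',M']$, then
  $[Q',L',M']:B$.
\end{theorem}

\begin{theorem}[Progress]\label{thm-prog}
  If $[Q,L,M]:B$, then either $M$ is a value, or $[Q,L,M]$ has
  reductions and their probabilities sum to $1$.
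\end{theorem}

\begin{proof}[of both theorems]
  Typing does not depend on $Q$, so for Theorem~\ref{thm-sr} it is
  enough to consider one reduction. Values do not reduce, so let
  $M=E[R]$ with $R$ as in~(\ref{eq-R}). By
  Proposition~\ref{prop-label}, $M$ has a correct labeling with root
  label $B$ in which all free variables have type $\qbit$. These
  include the free variables of $R$.

  If all free variables of a value have type $\qbit$, then by
  Table~\ref{tab-lab} the skeleton of its label is $\qbit$ for a
  variable; $\bit$ for $0$ and $1$; $\top$ for $*$; a function type
  for an abstraction, $\newt$, $\meas$ or $U$; and
  $\skel{\lab{V_1}}\otimes\skel{\lab{V_2}}$ for $\pair{V_1,V_2}$. The
  skeleton thus tells us which of these five kinds the value is.

  We now show that $R$ has basic reductions of total probability $1$,
  and that each result $R'$ can be correctly labeled with
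  $\lab{R'}\sub\lab{R}$, keeping the types of existing variables.
  \begin{itemize}
  \item $R=(\lambda x.N)W$. From
    $\bang{(A_x\loli\lab{N})}\sub\lab{\lambda x.N}
    \sub\lab{W}\loli\lab{R}$
    we get $\lab{W}\sub A_x$ and $\lab{N}\sub\lab{R}$. Also
    $N\apart W$, as $x\notin\FV(W)$. Apply Lemma~\ref{lem-graft}.
  \item $R=VW$, with $V$ not an abstraction. Since $\skel{\lab{V}}$ is
    a function type, $V$ is a constant $c$ with
    $A_c=\bang{(C\loli D)}$. As before, $\lab{W}\sub C$ and
    $D\sub\lab{R}$. If $c=\newt$, then $W$ is $0$ or $1$, and we give
    the fresh variable $z$ the type and label $\qbit=D$. If $c=\meas$,
    then $W$ is a variable, and we label both outcomes $\bang{\bit}=D$.
    If $c=U$, then $W$ is a $k$-tuple of variables. They are distinct
    by the linearity condition for pairs, and $L$ is injective, so the
    gate rule applies. Its result is $W$, and $\lab{W}\sub C=D$.
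  \item $R=\ift{V}{N_1}{N_2}$. Here $\lab{V}\sub\bit$, so $V$ is $0$
    or $1$; and $\lab{N_i}\sub\lab{R}$.
  \item $R=(\lett{x_1,x_2}{V}{N})$. As $\pi_i\lab{V}$ is defined,
    $V=\pair{V_1,V_2}$. We have
    $\lab{V_i}\sub\pi_i\lab{V}\sub A_{x_i}$ and $\lab{N}\sub\lab{R}$,
    and the sets $\ell(V_1)$, $\ell(V_2)$, $\ell(N)$ are pairwise
    disjoint. Apply Lemma~\ref{lem-graft} twice, noting that
    $\ell(N[V_1/x_1])\subseteq\ell(N)\cup\ell(V_1)$ and
    $x_2\notin\FV(V_1)$.
  \end{itemize}
  The decomposition $E[R]$ is unique, so these are all the reductions
  of the state. This proves Theorem~\ref{thm-prog}.

  Finally, raise the root label of $R'$ to $\lab{R}$ and put $R'$ in
  the hole. The inequalities at the nodes of $E$ are unchanged. No
  node above the hole is an abstraction, and the sets $\ell(T)$ on the
  path to the hole gain at most the fresh variable $z$, which occurs
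  nowhere in $E$. So the linearity conditions persist. Thus $E[R']$ is
  correctly labeled, with root label $B$ and with free variables of
  type $\qbit$. Proposition~\ref{prop-label} gives
  Theorem~\ref{thm-sr}.\qed
\end{proof}

\begin{corollary}
  No error state is reachable by $\rightsquigarrow^*$ from a
  well-typed state. Each maximal reduction sequence from such a state
  is infinite or ends in a value.\qed
\end{corollary}

\begin{remark}\label{rem-inj}
  The injectivity of $L$, which every step preserves, was needed only
  for progress. There it cannot be dropped: the triple
  $[\ket{0},\{x\mapsto0,y\mapsto0\},\mathit{CNOT}\pair{x,y}]$ has a
  well-typed term but no reduction.
\end{remark}

\section{Type inference algorithm}

Call $M$ \define{typable} if $\Delta\entail M:B$ for some $\Delta$ and
$B$. By Proposition~\ref{prop-label}, this means that $M$ has a
correct labeling. Regard the types $A_x$ and $\lab{T}$ as unknowns
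$e,e',\ldots$. Lemma~\ref{lem-sub} splits Table~\ref{tab-lab} into
conditions on their skeletons and conditions on their flags.

\subsection{Skeletons and flags}

The conditions on skeletons are obtained by erasing ``$!$'' from the
inequalities and reading $\sub$ as equality. Those involving $\pi_i$
become $\lab{T}=\lab{N_1}\otimes\lab{N_2}$ and
$\lab{P}=A_{x_1}\otimes A_{x_2}$. These are the usual equations of the
simply-typed lambda calculus, and we call a solution $\sigma$ in types
without ``$!$'' a \define{simple typing} of $M$. The skeletons of a
correct labeling form a simple typing.

For the flags, introduce a Boolean unknown $e(w)$ for each $e$ and
\emph{each} word $w$. Every side $F$ of an inequality in
Table~\ref{tab-lab} is a fixed type, or has one of the forms $e$,
$\pi_ie$, $e\loli e'$, $\bang{(e\loli e')}$. Its flags can be
expressed without knowing any skeletons. For $\pi_ie$,
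use~(\ref{eq-pi}). For the last two forms, $F(\ar w)=e(w)$ and
$F(\re w)=e'(w)$, and the other flags are constants. Let $\HH$ be the
following infinite set of conditions:
\begin{enumerate}
\item $F(w)\leq_w G(w)$, for each required inequality $F\sub G$ and
  each word $w$;
\item $A_x(\eps)=0$, for each required $T\apart T'$ and each
  $x\in\FV(T)\cap\FV(T')$;
\item $A_x(\eps)\leq\lab{T}(\eps)$, for each abstraction $T$ in $M$
  and each $x\in\FV(T)$.
\end{enumerate}
Items 2 and 3 restate the linearity conditions. The set $\HH$ depends
on $M$ alone. Given a simple typing $\sigma$, let $\HH_\sigma$ be the
finite subset in which item~1 is restricted to the addresses $w$ of
the common skeleton that $\sigma$ gives to $F$ and $G$.

\begin{lemma}\label{lem-dec}
  Let $\sigma$ be any simple typing of $M$. Then $M$ is typable if and
  only if $\HH_\sigma$ is satisfiable. Each solution yields a correct
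  labeling with skeletons $\sigma$ and no repeated exponentials.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem-sub}, the flags of a correct labeling satisfy all
  of $\HH$, whatever its skeletons may be. So they satisfy the subset
  $\HH_\sigma$.

  Conversely, take a solution of $\HH_\sigma$. For each $e$, put one
  ``$!$'' at each address $w$ of $\sigma(e)$ with $e(w)=0$. The
  expressions for $F(w)$ above show that $e(w)$ occurs in $\HH_\sigma$
  only if $w$ is an address of $\sigma(e)$. Hence the flags of the
  resulting labeling satisfy $\HH_\sigma$, and it is correct by
  Lemma~\ref{lem-sub}.\qed
\end{proof}

\subsection{Description of the algorithm}

\begin{theorem}[Type Inference]\label{thm-inf}
  There is an algorithm that decides whether a term $M$ is typable
  and, if so, returns a derivation of some judgment
  $\Delta\entail M:B$. The same holds if $\Delta$, $B$, or both are
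  prescribed. In particular, it is decidable whether a program state
  is well-typed.
\end{theorem}

\begin{proof}
  Unification decides whether a finite set of equations between
  first-order terms has a solution, and finds one if it
  does~\cite{robinson65}. Use it to look for a simple typing $\sigma$;
  if there is none, $M$ is not typable. Otherwise, test the finite
  Boolean system $\HH_\sigma$. By Lemma~\ref{lem-dec}, this decides
  typability and produces a correct labeling if one exists. The proof
  of Proposition~\ref{prop-label} turns it into a derivation.

  If $\Delta$ is prescribed, first check that
  $\FV(M)\subseteq|\Delta|$. Then add the
  inequalities~(\ref{eq-bound}) for the prescribed data to those of
  the table, treating any type variables in these data as constants.
  Each new inequality compares an unknown with a fixed type, so the
  same argument applies.\qed
\end{proof}

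Each side of a condition in $\HH_\sigma$ is a constant, an unknown, or
a conjunction of two unknowns. A condition therefore amounts to at
most two Horn clauses. Horn satisfiability can be solved in linear
time~\cite{dg84}, so the second phase takes time polynomial in the
sizes of $M$ and of $\sigma$, written out as trees.

\begin{example}
  Let $N=\lambda f.\pair{f\,{*},f\,{*}}$ and $P=\lambda u.q$, and
  prescribe $q{:}\qbit$. The term $NP$ has a simple typing, but it
  would copy $q$ by copying a closure. The algorithm rejects it,
  because $\HH_\sigma$ contains the chain
  \[
   1\leq A_q(\eps)\leq\lab{P}(\eps)\leq\lab{N}(\ar)\leq A_f(\eps)=0.
  \]
\end{example}

\section{Conclusion and further work}

We have derived subject reduction, progress and type inference for the
quantum lambda calculus from one description of its typings. Two
properties of that description do the work. A subterm affects the
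conditions around it only through its label and its set of linear free
variables, which gives safety. The conditions on flags do not mention
skeletons, which gives type inference. It would be interesting to see
whether Table~\ref{tab-lab} extends as easily to Proto-Quipper, where
linear data cannot be discarded, and whether it would shorten the
mechanized proofs for that language.

\end{document}
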